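\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4}

\swapnumbers
\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorIntro}[ThmIntro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{GES}{The class GES}
\newtheorem*{PF}{Property (F)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\title[Isoperimetry of GES groups]{A short proof of Tessera's isoperimetric theorem for geometrically elementary solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tessera showed that the $L^p$-isoperimetric profile of a geometrically elementary solvable group grows at least logarithmically. We give an elementary proof, which uses F\o lner's criterion, Fubini's theorem and one computation with triangular matrices. It treats all local fields and all exponents $p$ at once, and does not use unimodularity. The lower bound $e^{-n^{1/3}}$ for the probability of return follows directly.
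\end{abstract}

\maketitle

\section{Introduction}

Geometrically elementary solvable (GES) groups are built from triangular matrix groups over local fields by means of products, quotients, closed subgroups and quasi-isometries. The main theorem of \cite{T} states that their $L^p$-isoperimetric profile is at least $\log t$. It contains earlier results on polycyclic groups \cite{P}, unimodular amenable connected Lie groups \cite{P'}, and lamplighter and solvable Baumslag--Solitar groups \cite{CGP}.

The proof in \cite{T} follows the profile itself through each operation. Subgroups are handled by a theory of large-scale foliations of metric measure spaces. Both this step and the quasi-isometry step rest on the invariance of large-scale Sobolev inequalities proved in \cite{T1}, and the archimedean case comes from the study of Lie groups in \cite{T2}. Today the two steps can be merged by quoting the monotonicity of the profile under regular maps. This is proved in \cite{DKLMT} for finitely generated amenable groups and in \cite{Pa} for unimodular ones, through the construction of measure subgroup couplings.

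Here we use none of these results. We follow one compact set through the operations, and record its size as \emph{the number of unit balls needed to cover it}. The diameter is unsuitable because subgroups can be distorted, and the volume is unsuitable because quotients need not be unimodular. The covering number has neither defect. With this choice, subgroups, quasi-isometries and quotients are all handled by the same application of Fubini's theorem.

\subsection*{Notation and basic definitions}

Unless they occur as kernels or as factors of a semidirect product, our locally compact groups are compactly generated. Quotients are taken by closed normal subgroups. The letter $\mu$ stands for a left Haar measure on the group under consideration. We fix in $G$ a compact symmetric generating neighbourhood $S$ of the identity, and use the right-invariant word metric $d$, whose balls are the sets $S^ng$. Inversion is an isometry onto the left-invariant word metric, so this choice does not affect which groups are quasi-isometric. For $X\subset G$, let $N(X)=N_S(X)$ be the least number of sets $Sg$ needed to cover $X$.

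Write $\lambda(g)f(x)=f(g^{-1}x)$. For $1\le p\le\infty$, the \emph{$L^p$-isoperimetric profile} of $G$ is
$$j_{G,p}(t)=\sup_f\frac{\|f\|_p}{\sup_{s\in S}\|f-\lambda(s)f\|_p}\in[0,\infty],$$
where $f$ runs over the non-zero elements of $L^p(G)$ supported in a set of measure at most $t$. Any other compact symmetric generating set gives the same function up to a bounded factor. As usual, $u\preceq v$ means that $u(t)=O(v(Ct))$ as $t\to\infty$ for some $C>0$, and $u\approx v$ means that $u\preceq v\preceq u$.

\subsection*{Main results}

Let $T(d,k)$ denote the group of invertible upper triangular $d\times d$ matrices over $k$.

\begin{GES}
Following \cite{T}, this is the smallest class of amenable groups that contains
\begin{itemize}
\item every unimodular closed compactly generated subgroup of $T(d,k)$, for all $d$ and all local fields $k$;
\item the finite products, the quotients, and the unimodular closed compactly generated subgroups of its members;
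\item every amenable group quasi-isometric to one of its members.
\end{itemize}
The word ``amenable'' in the last item is discussed below.
\end{GES}

The next two statements are Theorem 4 and Corollary 5 of \cite{T}, in the numbering of the arXiv version.

\begin{ThmIntro}[Tessera]\label{main}
If $G$ belongs to GES, then $j_{G,p}(t)\succeq\log t$ for all $1\le p\le\infty$.
\end{ThmIntro}

\begin{CorIntro}\label{sharp}
If moreover $G$ is unimodular and has exponential growth, then $j_{G,p}(t)\approx\log t$ for all $1\le p\le\infty$.
\end{CorIntro}

The corollary needs unimodularity since, as noted in \cite{T}, a non-unimodular amenable group has infinite profile. We deduce both statements from the following property.

\begin{PF}
We say that $G$ has (F) if there is $C\ge2$ such that, for every integer $n\ge1$, some compact set $A\subset G$ of positive measure satisfies
$$\mu(S^nA)\le C\mu(A)\qquad\text{and}\qquad N(A)\le C^n.$$
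\end{PF}

\begin{ThmIntro}\label{F}
The group $T(d,k)$ has \textup{(F)} for every $d$ and every local field $k$. Property \textup{(F)} passes to finite products and to quotients. If $G$ has \textup{(F)}, then so does every amenable compactly generated group that is a closed subgroup of $G$ or is quasi-isometric to $G$.
\end{ThmIntro}

Several ingredients have a history. The first inequality in (F) says that $(A,S^nA)$ is a F\o lner pair. These pairs and the test functions attached to them come from \cite{CGP}; see also \cite{T2}. Our sets in $T(d,k)$ are a variant of those used in \cite{T} for non-archimedean fields. For quotients we integrate along fibres, as in \cite{T}, and then pass to a level set, as in Namioka's argument \cite{Na}. For finitely generated groups, the passage of F\o lner pairs to quotients is, to our knowledge, due to Jacoboni \cite{J}.

For subgroups and quasi-isometries we intersect a F\o lner set with the preimages of the translates of $A$. The closest earlier argument we know is the double count of Correia \cite[Lemma 2.2]{Co} for finitely generated groups. Nowak \cite{No} and Erschler--Mitrofanov \cite{EM} use amenability in a similar way, to extract F\o lner sets and pairs from coverings. What we add is the formulation (F), under which these averaging arguments work in all locally compact groups and suffice for the whole theorem.

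\subsection*{Application to random walks}

Property (F) also gives the lower bound in \cite[Theorem 7]{T} directly.

\begin{CorIntro}\label{walk}
Let $G$ belong to GES, let $\nu$ be a compactly supported symmetric probability measure on $G$, and let $U$ be a compact neighbourhood of the identity. Then $\nu^{*2n}(U)\succeq e^{-n^{1/3}}$.
\end{CorIntro}

The matching upper bound is a classical consequence of exponential growth, recalled in Section~\ref{random}.

\subsection*{Some remarks about the class GES}

In \cite{T}, GES is presented as a class of amenable groups, but the quasi-isometry clause carries no explicit restriction. One is needed. The unimodular group $\mathrm{Sol}<T(3,\R)$ maps onto the $ax+b$ group, which is cocompact in $\mathrm{PSL}(2,\R)$. The latter is not amenable, so its $L^2$-profile is bounded.

We have imposed the weakest restriction that keeps the class amenable. One could instead allow only quasi-isometries between unimodular groups, which is the case treated by the proof in \cite{T}. This gives a subclass of ours, because amenability is a quasi-isometry invariant of unimodular groups \cite[Section 4.F]{CH}. Theorem~\ref{main} therefore covers both readings. By Theorem~\ref{F}, it remains true if ``unimodular'' is deleted from the definition altogether.

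\subsection*{Open problems}

Our argument does not control the diameter of $A$ in a distorted subgroup. It therefore does not settle the conjecture of \cite{T} that GES groups have controlled F\o lner pairs, and we do not revisit the separate results of \cite{T} on the profile inside balls.

\section{Organization of the paper}

Section~\ref{prelim} lists the standard facts we use and proves a slicing lemma. Section~\ref{stability} applies the lemma to subgroups, quasi-isometries and quotients. Theorems~\ref{main} and~\ref{F} and Corollary~\ref{sharp} are proved in Section~\ref{ges}, and Corollary~\ref{walk} in Section~\ref{random}.

\section{Preliminaries: coverings and slices}\label{prelim}

\subsection{Amenability}

Solvable groups are amenable, and amenability passes to closed subgroups, quotients and finite products \cite{Gr}. We use F\o lner's criterion in the following form \cite{EG}: if $H$ is amenable and $K\subset H$ is compact, there is a compact set $E\subset H$ with
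\begin{equation}\label{folner}
\mu(E)>0\qquad\text{and}\qquad\mu(KE)\le2\mu(E).
\end{equation}
No bound on the size of $E$ will be needed.

\subsection{Covering numbers}\label{cover}

Clearly $N(Xg)=N(X)$. Put $\kappa=N(S^2)$. Then $N(SX)\le\kappa N(X)$, and so
\begin{equation}\label{kappa}
N(S^mX)\le\kappa^mN(X),\qquad N(S^m)\le\kappa^m.
\end{equation}
If $S'$ is another choice for $S$, then $S'\subset S^L$ for some $L$, and $N_{S'}(X)\le N_{S'}(S)N_S(X)$. Hence (F) does not depend on $S$. These remarks do not use symmetry. They apply to any compact neighbourhood of the identity whose positive powers cover $G$.

\subsection{Slices}

Let $H$ be a group and $\Omega$ a locally compact space with a Radon measure. Denote by $\vol$ the product Radon measure on $H\times\Omega$, and let $H$ act by left multiplication on the first factor. The \emph{slices} of $W\subset H\times\Omega$ are the sets $W_\omega=\{x\in H:(x,\omega)\in W\}$.

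\begin{lem}\label{slice}
Let $K\subset H$ and $W\subset H\times\Omega$ be compact, with $\vol(W)>0$ and $\vol(KW)\le C\vol(W)$. Then some slice $B$ of $W$ satisfies $\mu(B)>0$ and $\mu(KB)\le C\mu(B)$.
\end{lem}

\begin{proof}
Otherwise $\mu(KW_\omega)\ge C\mu(W_\omega)$ for all $\omega$, with strict inequality whenever $\mu(W_\omega)>0$, hence on a set of positive measure. Since $KW_\omega=(KW)_\omega$, Fubini's theorem gives $\vol(KW)>C\vol(W)$.
\end{proof}

\section{Application to locally compact groups}\label{stability}

\subsection{Closed subgroups and quasi-isometries}

Both are instances of regular maps, a notion due to Benjamini, Schramm and Tim\'ar \cite{BST} in the case of graphs. Let $T$ be the chosen generating set of $H$.

\begin{defn}
A map $\varphi:H\to G$, not necessarily measurable, is \emph{regular} if there is an integer $L\ge1$ such that, for all $x\in H$ and $g\in G$,
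$$\varphi(Tx)\subset S^L\varphi(x)\qquad\text{and}\qquad N_T(\varphi^{-1}(Sg))\le L.$$
\end{defn}

A quasi-isometry is regular: the first condition is immediate, and the sets $\varphi^{-1}(Sg)$ have uniformly bounded diameter. The inclusion of a closed compactly generated subgroup is also regular. Indeed $T$ lies in a power of $S$, and if $x\in H\cap Sg$ then $H\cap Sg\subset(H\cap S^2)x$, where $H\cap S^2$ is compact.

\begin{prop}\label{regular}
Let $\varphi:H\to G$ be regular. If $G$ has \textup{(F)} and $H$ is amenable, then $H$ has \textup{(F)}.
\end{prop}

\begin{proof}
Fix $n\ge1$ and put $m=L(n+1)$. Let $A\subset G$ be given by (F) for the integer $m$, and let $E\subset H$ be given by \eqref{folner} for $K=T^n$. Let $W\subset H\times G$ be the closure of
$$W'=\{(x,g)\in E\times G:\ \varphi(x)g\in A\}.$$
It is compact because $\varphi(E)$ is bounded. (We take the closure only to avoid questions of measurability.) We claim that
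\begin{equation}\label{incl}
T^nW\subset\{(y,g)\in T^nE\times G:\ \varphi(y)g\in S^mA\}.
\end{equation}
Let $(x,g)\in W$ and $y\in T^nx$. There are points $(x',g')\in W'$ with $x'\in Tx$ and $g'$ arbitrarily close to $g$. For these, $y\in T^{n+1}x'$, so $\varphi(y)g'\in S^m\varphi(x')g'\subset S^mA$. As $S^mA$ is closed, \eqref{incl} follows.

The fibre of $W$ over $x\in E$ contains $\varphi(x)^{-1}A$, and the fibre of $T^nW$ over $y\in T^nE$ lies in $\varphi(y)^{-1}S^mA$. By Fubini's theorem and left invariance,
$$\vol(T^nW)\le\mu(T^nE)\,\mu(S^mA)\le2C\mu(E)\mu(A)\le2C\vol(W),$$
and $\vol(W)>0$. Lemma~\ref{slice} gives a compact set $B=W_g$ of positive measure with $\mu(T^nB)\le2C\mu(B)$. By \eqref{incl}, $\varphi(B)\subset S^mAg^{-1}$. Hence, by regularity and \eqref{kappa},
$$N_T(B)\le L\,N_S(S^mA)\le L(\kappa C)^{L(n+1)},$$
which is at most exponential in $n$.
\end{proof}

\subsection{Quotients}

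\begin{prop}\label{quotient}
If $G$ has \textup{(F)}, then so does every quotient $Q=G/M$.
\end{prop}

\begin{proof}
Let $\pi:G\to Q$ be the projection and $T=\pi(S)$. For a compact set $X\subset G$, consider the measure of its fibres and the region under the graph of this function:
$$w_X(\pi(g))=\mu_M(g^{-1}X\cap M),$$
$$W(X)=\{(y,\tau)\in\pi(X)\times\R:\ 0\le\tau\le w_X(y)\}.$$
An open subset of $M$ containing $g^{-1}X\cap M$ still does so after a small change of $g$. So $w_X$ is upper semicontinuous, and $W(X)$ is compact. With suitably normalized left Haar measures, Weil's formula $\int_G=\int_Q\int_M$ says that $\vol(W(X))=\mu(X)$.

Let $A$ be given by (F) for the integer $n$. For $s\in S^n$ we have $w_A(y)=w_{sA}(\pi(s)y)\le w_{S^nA}(\pi(s)y)$. Thus $T^nW(A)\subset W(S^nA)$, and
$$\vol(T^nW(A))\le\mu(S^nA)\le C\mu(A)=C\vol(W(A)).$$
Lemma~\ref{slice} gives a compact set $B\subset\pi(A)$ of positive measure with $\mu(T^nB)\le C\mu(B)$. Finally $N_T(B)\le N_S(A)\le C^n$.
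\end{proof}

\section{Geometrically elementary solvable groups}\label{ges}

\subsection{From F\o lner pairs to the profile}

\begin{prop}\label{profile}
If $G$ has \textup{(F)}, then $j_{G,p}(t)\succeq\log t$ for all $1\le p\le\infty$.
\end{prop}

\begin{proof}
Let $A$ be given by (F) for the integer $n$. Cover it by at most $C^n$ sets $Sg_i$, of which $Sg_1$ has the largest measure. A right translation multiplies all measures by the same factor. So, replacing $A$ by $Ag_1^{-1}$, we may assume that $\mu(A)\le C^n\mu(S)$.

Let $f=\sum_{i=0}^{n-1}1_{S^iA}=\max(n-d(\cdot,A),0)$. Then $f=n$ on $A$, and $|f-\lambda(s)f|\le1_{S^nA}$ for $s\in S$. Since $\mu(S^nA)\le C\mu(A)$, we get
\begin{equation}\label{test}
\|f-\lambda(s)f\|_p\le\frac Cn\,\|f\|_p\qquad(s\in S,\ 1\le p\le\infty).
\end{equation}
As $f$ is supported in $S^nA$, it follows that $j_{G,p}(C^{n+1}\mu(S))\ge n/C$ for every $n\ge1$. This suffices because $j_{G,p}$ is non-decreasing.
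\end{proof}

\subsection{Triangular groups over a local field}

\begin{prop}\label{triangular}
For every local field $k$, the group $G=T(d,k)$ has \textup{(F)}.
\end{prop}

\begin{proof}
Let $|\cdot|$ be an absolute value defining the topology of $k$, and fix $a\in k$ with $q=|a|\ge2$. Write $G=DU$, where $D$ is the diagonal subgroup and $U$ the normal subgroup of unipotent matrices. In the coordinates $g=tu$, the left Haar measure of $G$ is the product of those of $D$ and $U$. For an integer $m\ge1$ and a real $R\ge1$, define compact neighbourhoods of the identity in $D$ and in $U$ by
\begin{align*}
D_m&=\{t\in D:\ q^{-m}\le|t_{ii}|\le q^m\text{ for all }i\},\\
U_R&=\{u\in U:\ |u_{ij}|\le R^{j-i}\text{ for all }i<j\}.
\end{align*}
Then $D_m=(D_1)^m$. With $\delta=\diag(a,a^2,\dots,a^d)\in D_d$, we have
\begin{equation}\label{rules}
U_RU_{R'}\subset U_{R+R'},\qquad t^{-1}U_1t\subset U_{q^{2m}}\ \ (t\in D_m),\qquad\delta^{-1}U_R\delta=U_{qR}.
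\end{equation}
The first relation follows from $\sum_{l=i}^jR^{l-i}(R')^{j-l}\le(R+R')^{j-i}$, and the other two from $(t^{-1}ut)_{ij}=t_{ii}^{-1}u_{ij}t_{jj}$.

Put $K=D_1U_1$. The third relation gives
$$D_mU_{q^r}=(D_1)^m\delta^{-r}U_1\delta^r\subset K^{m+2dr+1}.$$
So the powers of $K$ cover $G$, and by \S\ref{cover} we may check (F) with $K$ in place of $S$. Given $n$, take
$$A=D_nU_R,\qquad R=q^{5n}.$$
Then $A\subset K^{n+10dn+1}$, so $N_K(A)$ is at most exponential in $n$ by \eqref{kappa}.

The identity $(t'u')(tu)=(t't)(t^{-1}u't)u$ and \eqref{rules} show that
$$KD_mU_{R'}\subset D_{m+1}U_{R'+q^{4n}}\qquad(m\le2n,\ R'\ge1).$$
Applying this $n$ times, and using $R+nq^{4n}\le2R\le qR$, we obtain
$$K^nA\subset D_{2n}U_{qR}.$$
Now $D_{2n}$ is covered by the $2^d$ translates $\diag(a^{\pm n},\dots,a^{\pm n})D_n$. The set $U_{qR}$ is the image of $U_R$ under the fixed automorphism $u\mapsto\delta^{-1}u\delta$, which multiplies the Haar measure of $U$ by a constant $\beta$. Therefore $\mu(K^nA)\le2^d\beta\,\mu(A)$.
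\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{F}]
In a product $G_1\times G_2$, use the sets $S_1\times S_2$ and $A_1\times A_2$. The other assertions are Propositions~\ref{triangular}, \ref{quotient} and~\ref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{F}, the class of amenable groups with (F) satisfies the three conditions defining GES, so it contains GES. Apply Proposition~\ref{profile}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
The upper bound is due to Coulhon and Saloff-Coste \cite{CS}, and we recall the standard argument. Let $f\in L^p(G)$ be supported in a set $X$ of measure at most $t$. By exponential growth, there is $r=O(\log t)$ with $\mu(S^r)\ge2t$. Let $\bar f$ be the average of $\lambda(g)f$ over $g\in S^r$. Unimodularity gives $\|\bar f\|_\infty\le\|f\|_1/(2t)$, so $\|1_X\bar f\|_p\le\frac12\|f\|_p$ by H\"older's inequality. Hence
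$$\tfrac12\|f\|_p\le\|f-\bar f\|_p\le r\sup_{s\in S}\|f-\lambda(s)f\|_p,$$
and $j_{G,p}(t)\le2r$.
\end{proof}

\section{Random walks}\label{random}

\begin{proof}[Proof of Corollary~\ref{walk}]
We use the test function method of \cite{CGP}, with covering numbers in place of volumes. Choose $S$ containing the support of $\nu$. The operator $P=\int\lambda(g)\,d\nu(g)$ is a self-adjoint contraction of $L^2(G)$. Let $f$ be the function of Proposition~\ref{profile} for an integer $r\ge C$, scaled so that $\|f\|_2=1$. By \eqref{test},
$$\langle Pf,f\rangle=1-\frac12\int\|f-\lambda(g)f\|_2^2\,d\nu(g)\ge1-\frac{C^2}{2r^2}\ge e^{-C^2/r^2}.$$
Jensen's inequality for the spectral measure of $f$ gives $\|P^nf\|_2^2\ge e^{-2nC^2/r^2}$.

Let $V$ be a compact neighbourhood of the identity with $VV^{-1}\subset U$. By (F) and \eqref{kappa}, the support of $f$ is covered by $\ell=e^{O(r)}$ right translates of $V$. Write $f=f_1+\dots+f_\ell$, where the $f_i$ are carried by disjoint subsets of these translates. Since $\langle\lambda(g)f_i,f_i\rangle=0$ for $g\notin U$, we have
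$$\|P^nf_i\|_2^2=\int\langle\lambda(g)f_i,f_i\rangle\,d\nu^{*2n}(g)\le\nu^{*2n}(U)\,\|f_i\|_2^2.$$
The Cauchy--Schwarz inequality now gives $\|P^nf\|_2^2\le\ell\,\nu^{*2n}(U)$. Thus
$$\nu^{*2n}(U)\ge\exp\bigl(-O(r)-2nC^2/r^2\bigr),$$
and for large $n$ we take $r=\lceil n^{1/3}\rceil$.
\end{proof}

Suppose in addition that $G$ is unimodular of exponential growth, and that $\nu$ has a bounded density which is bounded away from zero on a generating neighbourhood of the identity. By the theorem of Varopoulos, as proved in \cite{HS}, the density of $\nu^{*n}$ is then uniformly $O(e^{-cn^{1/3}})$ for some $c>0$. Together with Corollary~\ref{walk}, this gives $\nu^{*2n}(U)\approx e^{-n^{1/3}}$.

\begin{thebibliography}{99}

\bibitem{BST} I. Benjamini, O. Schramm, \'A. Tim\'ar. \emph{On the separation profile of infinite graphs}. Groups Geom. Dyn. 6 (2012).

\bibitem{CH} Y. Cornulier, P. de la Harpe. \emph{Metric geometry of locally compact groups}. EMS Tracts in Mathematics 25, 2016.

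\bibitem{Co} C. Correia. \emph{On tail behaviour of cocycles in measure subgroup couplings between amenable groups}. arXiv:2612.31073.

\bibitem{CGP} T. Coulhon, A. Grigor'yan, C. Pittet. \emph{A geometric approach to on-diagonal heat kernel lower bounds on groups}. Ann. Inst. Fourier 51 (2001), 1763--1827.

\bibitem{CS} T. Coulhon, L. Saloff-Coste. \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}. Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{DKLMT} T. Delabie, J. Koivisto, F. Le Ma\^itre, R. Tessera. \emph{Quantitative measure equivalence between amenable groups}. Ann. H. Lebesgue 5 (2022); arXiv:2002.00719.

\bibitem{EG} W. R. Emerson, F. P. Greenleaf. \emph{Covering properties and F\o lner conditions for locally compact groups}. Math. Z. 102 (1967), 370--384.

\bibitem{EM} A. Erschler, I. Mitrofanov. \emph{Finite dimensional amenable groups}. arXiv:2508.20296.

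\bibitem{Gr} F. P. Greenleaf. \emph{Invariant means on topological groups and their applications}. Van Nostrand, 1969.

\bibitem{HS} W. Hebisch, L. Saloff-Coste. \emph{Gaussian estimates for Markov chains and random walks on groups}. Ann. Probab. 21 (1993), 673--709.

\bibitem{J} L. Jacoboni. \emph{Metabelian groups with large return probability}. arXiv:1611.08026.

\bibitem{Na} I. Namioka. \emph{F\o lner's conditions for amenable semi-groups}. Math. Scand. 15 (1964), 18--28.

\bibitem{No} P. W. Nowak. \emph{On exactness and isoperimetric profiles of discrete groups}. J. Funct. Anal. 243 (2007).

\bibitem{Pa} J. Paucar. \emph{Isoperimetric profiles and regular embeddings of locally compact groups}. arXiv:2402.16787.

\bibitem{P} C. Pittet. \emph{F\o lner sequences in polycyclic groups}. Rev. Mat. Iberoamericana 11 (1995).

\bibitem{P'} C. Pittet. \emph{The isoperimetric profile of homogeneous Riemannian manifolds}. J. Differential Geom. 54 (2000).

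\bibitem{T1} R. Tessera. \emph{Large scale Sobolev inequalities on metric measure spaces and applications}. Rev. Mat. Iberoam. 24 (2008).

\bibitem{T2} R. Tessera. \emph{Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces}. Comment. Math. Helv. 86 (2011); arXiv:math/0603138.

\bibitem{T} R. Tessera. \emph{Isoperimetric profile and random walks on locally compact solvable groups}. Rev. Mat. Iberoam. 29 (2013), 715--737.

\end{thebibliography}

\end{document}
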